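\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\vec{1}}
\newcommand{\zeros}{\vec{0}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\z}{\vec{z}}
\newcommand{\p}{\vec{p}}
\newcommand{\g}{\vec{g}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vr}{\vec{r}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\xopt}{\vec{x}^*}

\begin{document}
\title{A Short Analysis of Parallel Double Greedy\\ for Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ene, Nguyen, and Vladu, and independently Chen, Feldman, and Karbasi, showed that a non-negative DR-submodular function can be maximized over the unit cube to within a factor $1/2-\eps$ in a number of parallel rounds that depends only on $\eps$. We give a one-page proof. The algorithm is double greedy with a fixed step size, and it makes fewer than $2/\eps$ gradient evaluations in total. The proof evaluates the usual double greedy potential at slightly shifted points, after which the potential is exactly monotone and there is no discretization error to bound.
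\end{abstract}

\section{Introduction}

Maximizing a non-negative submodular set function without constraints is a common generalization of the maximum cut and maximum directed cut problems. Its continuous counterpart asks for the maximum of a non-negative function on $[0,1]^n$ whose partial derivatives do not increase when the argument increases. Such functions are called \emph{DR-submodular}, and they include the multilinear extensions of submodular set functions.

The sequential problem is well understood. Feige, Mirrokni, and Vondr\'ak~\cite{FMV11} proved that no constant ratio above $1/2$ is attainable with polynomially many value queries. Buchbinder, Feldman, Naor, and Schwartz~\cite{BFNS15} attained $1/2$ with the double greedy algorithm, which was later extended to continuous functions~\cite{BBK18,NRW18}.

Double greedy settles the coordinates one after another, so its queries form a chain of length $n$. Following Balkanski and Singer~\cite{BS18}, the \emph{adaptivity} of an algorithm is the number of rounds it needs when the queries of each round may depend only on the answers from earlier rounds. Ene, Nguyen, and Vladu~\cite{ENV18} and Chen, Feldman, and Karbasi~\cite{CFK19} removed the dependence on $n$. The main theorem of~\cite{ENV18} states that a deterministic algorithm with oracles for $f$ and $\nabla f$ obtains a $1/2-\eps$ approximation with $O(\log(1/\eps)/\eps)$ rounds and evaluations.

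\medskip
\textbf{Our contribution.} We give a short, self-contained proof of that theorem. The logarithmic factor drops out, both from the number of rounds and from the total number of evaluations.

\begin{theorem}
\label{thm:main}
Let $\eps>0$. Given a gradient oracle for a differentiable DR-submodular function $f:[0,1]^n\to\R_+$, the algorithm in Figure~\ref{fig:algo} has the following properties:
\begin{itemize}
\item It is deterministic;
\item Its output $\z$ satisfies $f(\z)\ge\left(\frac12-\eps\right)\max_{\vu\in[0,1]^n}f(\vu)$;
\item It runs in fewer than $1/\eps$ rounds, evaluates $\nabla f$ twice per round, and never evaluates $f$.
\end{itemize}
\end{theorem}

The proofs in~\cite{ENV18,CFK19} need an estimate of the optimal value, an approximate line search, a second potential function to count the iterations, and a bound on the initial gradients. We need none of these. The argument uses one potential function, and it is complete in Sections~\ref{sec:prelim}--\ref{sec:parallel}.

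\medskip\noindent
{\bf Related work.} The algorithm is assembled from known parts. The two solutions moving towards each other, the ratio $a/(a+b)$, and the charging of the loss at a comparison point to the gain at the two solutions are due to~\cite{BFNS15}. Updating all coordinates at once is the idea of~\cite{ENV18,CFK19}. We take the exact form of the direction from~\cite{CFK19} and the starting points from~\cite{ENV18}. A bound of $O(1/\eps)$ rounds already appears in~\cite{CFK19}, with $O(n\eps^{-2}\log(1/\eps))$ evaluations of the multilinear extension. Li, Liu, and Vondr\'ak~\cite{LLV20} refine the analysis of the line-search algorithm to beat $1/2$ on instances where a uniformly random set does poorly.

The closest algorithm is that of Jiang, Sun, Yao, Ye, Zhang, and Zhang~\cite[Section~3]{JSY26}, who work with noisy gradients for a quantum application. They replace the line search by a fixed step and account explicitly for the change of the gradients during a step. The fixed step is therefore not our idea. (Having seen only part of their paper, we do not compare step counts with it.) What we contribute is the shifted potential described next, which makes such accounting unnecessary. We have not seen it elsewhere.

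\subsection{Our techniques}

Double greedy raises a point $\x$ and lowers a point $\y\ge\x$ until they meet. The standard analysis follows a comparison point $\p$ between them, which travels from the optimum to the output, and shows that $f(\x)+f(\y)+2f(\p)$ never decreases. For an infinitesimal step this is a two-variable inequality. For a step of length $\delta$ there is an obstacle. The point $\x$ moves into the region above the place where its gradient was measured, and the gradient there can be much smaller.

Our remedy is to credit the gain at $\x-\delta\ones$ instead of at $\x$. No coordinate moves by more than $\delta$ in a step, so this trailing point stays \emph{below} the place of measurement for the whole step. Its gradient is therefore at least the measured one. In the same way we credit the gain at $\y+\delta\ones$ instead of at $\y$. The infinitesimal calculation then applies, with no error term, to
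\[
f(\x-\delta\ones)+f(\y+\delta\ones)+2f(\p).
\]
The shift is harmless at both ends of the run. At the start, the shifted points are $\zeros$ and $\ones$, where $f$ is non-negative. At the end, they are $\z\pm\delta\ones$ for the output $\z$, and by concavity their average value is at most $f(\z)$.

\medskip
{\bf Paper outline.} Section~\ref{sec:prelim} records two standard facts. Section~\ref{sec:dynamics} proves that a step cannot decrease the potential, and Section~\ref{sec:parallel} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

As in~\cite{ENV18}, the function $f:[0,1]^n\to\R_+$ is differentiable throughout. For such functions, DR-submodularity is the condition
\begin{equation}
\label{eq:dr}
\nabla f(\vu)\ge\nabla f(\vv)\qquad\text{whenever }\zeros\le\vu\le\vv\le\ones.
\end{equation}

Set functions fit this setting through the multilinear extension. Its value at $\x$ is the expected value of a random set that contains each element $i$ independently with probability $x_i$. The extension of a submodular function satisfies~\eqref{eq:dr}~\cite{CCPV11}, and each of its partial derivatives is a difference of two of its values. Thus Theorem~\ref{thm:main} uses $O(n/\eps)$ evaluations of the extension, and sampling a set from the output preserves the value in expectation.

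\medskip
{\bf Basic notation.} Inequalities between vectors hold in every coordinate, and $\vu\circ\vv$ is the coordinate-wise product. The vectors $\zeros$ and $\ones$ have all entries $0$ and $1$, respectively. We fix a maximizer $\xopt$ of $f$.

\medskip
Both lemmas below are standard; for the second, compare~\cite[Lemma~7]{CJV15}.

\begin{lemma}
\label{lem:concave}
If $\zeros\le\vu\le\vv\le\ones$, then $f$ is concave on the segment from $\vu$ to $\vv$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dr}, the derivative $\langle\nabla f(\vu+s(\vv-\vu)),\vv-\vu\rangle$ is non-increasing in $s\in[0,1]$.
\end{proof}

\begin{lemma}
\label{lem:start}
For $0\le\delta\le1/2$, we have $f\big(\delta\ones+(1-2\delta)\xopt\big)\ge(1-2\delta)f(\xopt)$.
\end{lemma}
\begin{proof}
Let $\lambda=(1-2\delta)/(1-\delta)\in[0,1]$. Apply Lemma~\ref{lem:concave} to $\lambda\xopt\le\ones$ and then to $\zeros\le\xopt$. Since $f\ge0$,
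\[
f\big(\delta\ones+(1-\delta)\lambda\xopt\big)\ge(1-\delta)f(\lambda\xopt)\ge(1-\delta)\lambda f(\xopt).\qedhere
\]
\end{proof}

\section{Shifted Double Greedy Dynamics}
\label{sec:dynamics}

Fix a step size $\delta\in(0,1/2]$. A \emph{state} is a pair $(\x,\y)$ with $\delta\ones\le\x\le\y\le(1-\delta)\ones$. Its \emph{potential} is
\[
\Psi(\x,\y)=f(\x-\delta\ones)+f(\y+\delta\ones)+2f(\p),
\qquad\text{where }\p=\x+(\y-\x)\circ\xopt.
\]
Note that $\x\le\p\le\y$. When $\xopt$ is integral, $\p$ is the comparison point of~\cite{BFNS15}. For fractional $\xopt$ we interpolate linearly, as is done one coordinate at a time in~\cite[Lemma~4.1]{AL26}.

The \emph{direction} $\vr\in[0,1]^n$ of the state is defined from $\va=\nabla f(\x)$ and $\vb=-\nabla f(\y)$ by
\begin{equation}
\label{eq:direction}
r_i=\begin{cases}
0 & \text{if } a_i\le0,\\
1 & \text{if } a_i>0\text{ and } b_i\le0,\\
a_i/(a_i+b_i) & \text{if } a_i>0\text{ and } b_i>0.
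\end{cases}
\end{equation}

\begin{lemma}
\label{lem:step}
Let $(\x,\y)$ be a state with direction $\vr$ and with $\y-\x\ge\delta\ones$. Then $\big(\x+\delta\vr,\ \y-\delta(\ones-\vr)\big)$ is a state, and its potential is at least $\Psi(\x,\y)$.
\end{lemma}
\begin{proof}
For $s\in[0,\delta]$, let $\x(s)=\x+s\vr$ and $\y(s)=\y-s(\ones-\vr)$. Then $\y(s)-\x(s)=\y-\x-s\ones\ge\zeros$, so $(\x(s),\y(s))$ is a state. Its comparison point is $\p(s)=\p+s(\vr-\xopt)$. Because $s\le\delta$,
\[
\x(s)-\delta\ones\ \le\ \x\ \le\ \p(s)\ \le\ \y\ \le\ \y(s)+\delta\ones.
\]
Write $\g=\nabla f(\p(s))$. Applying~\eqref{eq:dr} to this chain gives
\[
\nabla f(\x(s)-\delta\ones)\ \ge\ \va\ \ge\ \g\ \ge\ -\vb\ \ge\ \nabla f(\y(s)+\delta\ones).
\]
Hence
\begin{align*}
\frac{d}{ds}\Psi(\x(s),\y(s))
&=\langle\nabla f(\x(s)-\delta\ones),\vr\rangle-\langle\nabla f(\y(s)+\delta\ones),\ones-\vr\rangle+2\langle\g,\vr-\xopt\rangle\\
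&\ge\sum_{i=1}^n\Big(a_ir_i+b_i(1-r_i)+2g_i(r_i-x^*_i)\Big).
\end{align*}
It remains to check that each term is non-negative. We use $-b_i\le g_i\le a_i$ and $0\le x_i^*\le1$.
\begin{itemize}
\item If $a_i\le0$, then $g_i\le0\le b_i$, and the term is $b_i-2g_ix^*_i\ge0$.
\item If $a_i>0\ge b_i$, then $g_i\ge0$, and the term is $a_i+2g_i(1-x^*_i)\ge0$.
\item If $a_i,b_i>0$, then $g_i(x^*_i-r_i)\le\max\{a_i(1-r_i),\,b_ir_i\}=a_ib_i/(a_i+b_i)$. The term is therefore at least $(a_i^2+b_i^2-2a_ib_i)/(a_i+b_i)\ge0$.\qedhere
\end{itemize}
\end{proof}

\section{Parallel Double Greedy Algorithm}
\label{sec:parallel}

The algorithm, shown in Figure~\ref{fig:algo}, repeats the step of Lemma~\ref{lem:step} until the two points meet.

\begin{figure}[ht]
\begin{algorithmic}[1]
\Procedure{FixedStepDoubleGreedy}{$f,\eps$}
\State $N\gets\max\{2,\lceil1/\eps\rceil\}$, \ $\delta\gets1/N$
\State $\x\gets\delta\ones$, \ $\y\gets(1-\delta)\ones$
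\For{$t=1,\dots,N-2$}
\State Query $\nabla f(\x)$ and $\nabla f(\y)$ in parallel, and compute $\vr$ from~\eqref{eq:direction}
\State $\x\gets\x+\delta\vr$, \ $\y\gets\y-\delta(\ones-\vr)$
\EndFor
\State \Return $\z=\x$
\EndProcedure
\end{algorithmic}
\caption{Parallel double greedy with a fixed step size.}
\label{fig:algo}
\end{figure}

\smallskip
{\bf Analysis of the approximation guarantee.}
After $t$ iterations we have $\y-\x=(N-2-t)\delta\ones$. So Lemma~\ref{lem:step} applies to every iteration, and the last state is $(\z,\z)$. We compare the potentials of the last and first states:
\begin{align*}
4f(\z)
&\ge f(\z-\delta\ones)+f(\z+\delta\ones)+2f(\z)=\Psi(\z,\z) &&\text{(Lemma~\ref{lem:concave})}\\
&\ge\Psi\big(\delta\ones,(1-\delta)\ones\big)=f(\zeros)+f(\ones)+2f\big(\delta\ones+(1-2\delta)\xopt\big) &&\text{(Lemma~\ref{lem:step})}\\
&\ge2(1-2\delta)f(\xopt) &&\text{(Lemma~\ref{lem:start}, $f\ge0$).}
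\end{align*}
Since $\delta\le\eps$, this gives $f(\z)\ge(\frac12-\eps)f(\xopt)$.

\smallskip
{\bf Analysis of the number of iterations.}
There are $N-2<1/\eps$ iterations. Each is a single round of two gradient queries, and the algorithm makes no other queries and no random choices. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
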